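\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title{Exact and Approximate Epoch Counts for the Sample Frequency Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
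\maketitle

\begin{abstract}
We determine how many epochs of constant population size are needed to reproduce the expected frequency spectrum of $n$ sampled sequences under an arbitrary size history. Rosen, Bhaskar, Roch, and Song placed this number $\kappa_n$ between $n/2$ and $2n-1$. We show that $\kappa_n=n-1$, that two alternating sizes suffice, and that every integer between $n/2$ and $n-1$ is the minimal count on an open set of spectra. For the folded spectrum the answer is $\lfloor n/2\rfloor$. Far fewer epochs are needed when an error is allowed. If the normalized spectrum is to be matched within $\varepsilon$ in $\ell^1$ and $L=\log(1/\varepsilon)$, the required number is comparable to $L\log(1+n/L)$, with absolute constants, for all $n\geq2$ and $0<\varepsilon\leq1/2$. The upper bound rests on complex time estimates that are uniform in $n$. The lower bound follows from a Gramian identity and a sampling inequality for Laplace transforms at the coalescence rates. As a consequence, data from $S$ independent segregating sites cannot distinguish any history from a suitable one with $O(\log n\,\log S)$ epochs.
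\end{abstract}

\section{Introduction}

The sample frequency spectrum records, for each $1\leq i\leq n-1$, how many mutations are carried by exactly $i$ of $n$ sampled sequences. Under Kingman's coalescent \cite{Kingman}, its expectation is known explicitly both for a population of constant size \cite{Fu} and for one whose size varies \cite{GriffithsTavare,PolanskiKimmel}. These formulas underlie widely used methods of demographic inference, which fit a history made of finitely many simple pieces to an observed spectrum \cite{Gutenkunst,BhaskarWangSong,LiuFu}. Every such method has to decide how many pieces to allow.

Several limits on this inference are known. Myers, Fefferman, and Patterson \cite{MFP} found distinct histories with the same spectrum at every sample size. Bhaskar and Song \cite{BhaskarSong} proved that piecewise constant histories with $k$ epochs are distinguished from one another when $n\geq2k$. Terhorst and Song \cite{TerhorstSong} showed that the minimax estimation error decays at best logarithmically in the number of segregating sites, and Baharian and Gravel \cite{BaharianGravel} gave very different histories with nearly equal spectra. These results concern recovery of the history. Our subject is the number of epochs needed to account for its spectrum.

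We consider a single neutral, randomly mating population. If its size at time $t$ before the present is $\eta(t)$, each pair of ancestral lineages merges at rate $1/\eta(t)$. In the time variable $\tau=\int_0^t\dd s/\eta(s)$ this rate becomes one. Write $h(\tau)=\eta(t)$, and let $W_i(\tau)$ be the expected number of blocks with $i$ elements in the standard $n$-coalescent at time $\tau$. Up to the mutation rate, the expected spectrum is
\begin{equation}\label{eq:spectrum}
\xi(h)=\int_0^\infty W(\tau)h(\tau)\dd\tau,
\qquad W=(W_1,\ldots,W_{n-1}).
\end{equation}
The change of time preserves piecewise constant histories, their values, and their number of epochs. We normalize by putting $\widehat\xi=\xi/\|\xi\|_1$.

Rosen, Bhaskar, Roch, and Song \cite{RBRS} studied the geometry of the set of normalized spectra. They showed that there is a least integer $\kappa_n$ such that every spectrum is produced by a history with at most $\kappa_n$ epochs, and that $\kappa_n$ lies between $n/2$ and $2n-1$. They also related the nonconvexity of models with fewer epochs to the unstable and degenerate fits seen in practice. The value of $\kappa_n$ was left undetermined, and we know of no later improvement of either bound.

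Theorem~\ref{thm:exact} closes this gap:
\[
\kappa_n=n-1\qquad\text{for every }n\geq2.
\]
A history with $k$ epochs has $2k-1$ parameters, so the answer is about twice what a dimension count suggests. Moreover, each integer between $n/2$ and $n-1$ is the minimal number of epochs on an open set of spectra. The upper bound is an application of the classical Markov moment problem for Chebyshev systems \cite{KarlinStudden,KreinNudelman}. The statement about open sets parallels the theory of typical real ranks \cite{Blekherman,BBO}.

An observed spectrum has finite precision, so the exact count tells only part of the story. Let $\kappa_n(\varepsilon)$ be the number of epochs needed to approximate every normalized spectrum within $\varepsilon$ in $\ell^1$. Our main result, Theorem~\ref{thm:main}, gives its order in both parameters:
\[
\kappa_n(\varepsilon)\asymp
\log\frac1\varepsilon\,
\log\Bigl(1+\frac{n}{\log(1/\varepsilon)}\Bigr),
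\qquad n\geq2,\quad 0<\varepsilon\leq\frac12.
\]
At fixed accuracy the count is of order $\log n$. It becomes proportional to $n$ only at an accuracy exponentially small in $n$. The change points and sizes of the approximating history are unrestricted. Corollary~\ref{cor:testing} translates this into the number of epochs that finitely many sites can detect.

Products of two logarithms are familiar as upper bounds for the numerical rank of Cauchy and positive Hankel matrices \cite{BeckermannTownsend}, and Mellin analysis is a standard way to measure the resolution of Laplace inversion \cite{McWhirterPike}. Here the error is relative and is measured in $\ell^1$, the approximants must be positive, and a lower bound must hold against a nonlinear family. We obtain that bound by comparing packing and covering numbers, in the manner of \cite{KolmogorovTikhomirov}. Reversibility expresses a quadratic norm of the spectrum through samples of the Laplace transform of $h$ at the points $\binom j2$. To compare the resulting sum with an integral, we use a weighted variation bound of the kind applied by Wu \cite[Lemma~4.3]{Wu} to sampled operator orbits. The version needed here is proved below.

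Section~2 collects identities and uniform estimates for $W$. Section~3 determines the exact counts. Section~4 constructs the approximating histories, and Section~5 proves the matching lower bound. Section~6 treats finitely many sites.

\section{The coalescent kernel and its Gramian}

We first describe $W$ as the orbit of a symmetric semigroup and compute its Gramian. We then bound it at complex times. Throughout, $n\geq2$, and $c,C$ denote positive absolute constants that may change from line to line. The $\ell^1$ norm is written $\|\cdot\|$, and distances between spectra refer to this norm.

\begin{definition}
A \emph{history} is a measurable function $h:(0,\infty)\to(0,\infty)$ with $\int_0^\infty h(\tau)\e^{-\tau}\dd\tau<\infty$. It has \emph{at most $k$ epochs} if $(0,\infty)$ can be divided into $k$ intervals on each of which $h$ is constant. Let $\Xi_n$ be the set of all $\widehat\xi(h)$, and let $\Xi_{n,k}$ be the subset obtained with at most $k$ epochs, with $\Xi_{n,0}=\varnothing$. Set
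\[
\kappa_n=\min\{k:\Xi_{n,k}=\Xi_n\},
\qquad
\kappa_n(\varepsilon)=\min\Bigl\{k:\sup_{v\in\Xi_n}\dist(v,\Xi_{n,k})\leq\varepsilon\Bigr\}.
\]
\end{definition}

We also use \eqref{eq:spectrum} for signed functions. Put
\[
\lambda_j=\binom j2,\qquad
q_j=\prod_{l=0}^{j-1}\frac{n-l}{n+l},\qquad
\rho_j=(2j-1)j(j-1)q_j,\qquad
\nu_i=i(n-i).
\]
Let $A_\tau$ be the number of blocks at time $\tau$. We use three classical facts. First, by \cite{Tavare}, for $2\leq k\leq n$,
\begin{align}
\mathbb P(A_\tau=k)
&=\sum_{j=k}^n(-1)^{j-k}
\frac{(2j-1)(k+j-2)!}{(k-1)!\,k!\,(j-k)!}\,q_j\e^{-\lambda_j\tau},
\label{eq:tavare}\\
\E[A_\tau(A_\tau-1)]&=\sum_{j=2}^n\rho_j\e^{-\lambda_j\tau}.
\label{eq:factorial}
\end{align}
Second, the law of the block sizes given their number \cite{Fu,GriffithsTavare} yields
\begin{equation}\label{eq:blocks}
W_i(\tau)=\sum_{k=2}^nk\,\mathbb P(A_\tau=k)\,p_k(i),
\qquad
p_k(i)=\binom{n-i-1}{k-2}\Big/\binom{n-1}{k-1}.
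\end{equation}
Each $p_k$ is a nonincreasing probability vector on $\{1,\ldots,n-1\}$. Third, the $n$-coalescent is the genealogy of the Moran model with $n$ individuals in which each individual replaces each other one at rate $1/2$; see \cite[Section~1.5]{Durrett}. The blocks are the nonempty families of the $n$ ancestors, and the size of one family moves from $i$ to each of $i\pm1$ at rate $\nu_i/2$. Therefore
\begin{equation}\label{eq:moran}
W(\tau)=\e^{\tau Q}(n,0,\ldots,0),
\qquad
(Qv)_i=\tfrac12\bigl(\nu_{i-1}v_{i-1}-2\nu_iv_i+\nu_{i+1}v_{i+1}\bigr).
\end{equation}
No boundary values are required, since $\nu_0=\nu_n=0$. The matrix $Q$ is symmetric for $\langle u,v\rangle_\nu=\sum_i\nu_iu_i\overline{v_i}$, has nonnegative off-diagonal entries, and satisfies $Q\ind=-\ind$.

\begin{lemma}\label{lem:identities}
The following assertions hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
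\item
$W(\tau)=\sum_{j=2}^nV_j\e^{-\lambda_j\tau}$, where $V_2,\ldots,V_n$ form a basis of $\R^{n-1}$ and $\|V_j\|\leq18^j$.
\item
$W_i\leq W_1$, $\int_0^\infty W_i(\tau)\dd\tau=2/i$, and $\sum_i\nu_iW_i(\tau)=n(n-1)\e^{-\tau}$.
\item
For $\sigma,\tau\geq0$,
\[
\frac1n\langle W(\sigma),W(\tau)\rangle_\nu
=(n-1)W_1(\sigma+\tau)
=\sum_{j=2}^n\rho_j\e^{-\lambda_j(\sigma+\tau)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Substituting \eqref{eq:tavare} into \eqref{eq:blocks} gives the expansion in (i). Since $q_j\leq1$, the multinomial theorem gives
\[
\|V_j\|\leq(2j-1)\sum_{k=2}^j\frac{(k+j-2)!}{(k-1)!\,(k-1)!\,(j-k)!}
\leq(2j-1)\sum_{k=2}^j3^{k+j-2}\leq18^j.
\]
By \eqref{eq:moran}, $W_i$ vanishes at zero to order exactly $i-1$. Thus the $W_i$ are linearly independent, and the $V_j$ form a basis.

In (ii), the inequality follows from monotonicity of $p_k$. The vector $v_i=2/i$ solves $Qv=-W(0)$. The integral of $W$ solves the same equation, and $Q$ is invertible because $QV_j=-\lambda_jV_j$. The last identity follows from symmetry and $Q\ind=-\ind$.

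Symmetry also gives
$\langle W(\sigma),W(\tau)\rangle_\nu=\langle W(\sigma+\tau),W(0)\rangle_\nu$,
which is the first equality in (iii). The second follows from \eqref{eq:factorial} and $p_k(1)=(k-1)/(n-1)$.
\end{proof}

The Gramian identity converts a quadratic estimate into an $\ell^1$ estimate with no loss depending on $n$.

\begin{corollary}\label{cor:gramian}
Let $g$ be real and measurable with $|g|\leq1$, and set $F(\lambda)=\int_0^\infty g(\tau)\e^{-\lambda\tau}\dd\tau$. Then
\[
\|\xi(g)\|\geq\frac12\sum_{j=2}^n\rho_jF(\lambda_j)^2.
\]
\end{corollary}

\begin{proof}
Integrating Lemma~\ref{lem:identities}(iii) against $g(\sigma)g(\tau)$ shows that the sum equals $\sum_i(\nu_i/n)\xi_i(g)^2$. Now use $\nu_i/n\leq i$ and $|\xi_i(g)|\leq2/i$.
\end{proof}

For real $\tau\geq0$, write
\[
\omega(\tau)=\|W(\tau)\|,\qquad
w(\tau)=\frac{W(\tau)}{\omega(\tau)},\qquad
\psi(\tau)=\frac{n}{1+n\tau}.
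\]
The next proof uses Stein's analyticity theorem \cite[Chapter~III]{Stein}. A semigroup that is self-adjoint on $L^2$ and contractive on $L^1$ and $L^\infty$ remains contractive on $L^p$, $1<p<\infty$, at complex times $\zeta$ with $|\arg\zeta|<\frac\pi2(1-|2/p-1|)$.

\begin{lemma}\label{lem:uniform}
The following estimates are uniform in $n$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item
$\omega(\tau)\geq2\e^{-\tau}$ and $W_1(\tau)\leq C\psi(\tau)^2/n$ for $\tau\geq0$. Moreover, $\omega\geq c\psi$ on $[0,2]$.
\item
$\|W(z)\|\leq2n$ for $|z|\leq1/(4n)$. If $\tau>0$ and $|z-\tau|\leq\tau/4$, then $\|W(z)\|\leq C\psi(\tau)$.
\item
$\|w'(\tau)\|\leq C\omega(\tau)$ for $\tau\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two given individuals belong to different blocks with probability $\e^{-\tau}$, and both blocks then have fewer than $n$ elements. Hence $\omega\geq2\e^{-\tau}$. The expected sum of squared block sizes is
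$n+n(n-1)(1-\e^{-\tau})\leq n(1+n\tau)$.
By Cauchy--Schwarz, $\E A_\tau\geq\psi(\tau)$. Consequently $\psi\leq\omega+1\leq C\omega$ on $[0,2]$. Finally, $W_1\leq n$, while Lemma~\ref{lem:identities}(iii) gives
\[
(n-1)W_1(\tau)\leq2\sum_{j\geq2}j^3\e^{-j^2\tau/4}\leq C\tau^{-2}.
\]
This proves (i).

If $v$ is supported in $\{1,\ldots,k\}$, then $\|Qv\|\leq2kn\|v\|$, and $Qv$ is supported in $\{1,\ldots,k+1\}$. Thus $\|Q^kW(0)\|\leq n(2n)^kk!$. Summing the exponential series proves the first estimate in (ii).

For the second, put $r=1+n\tau$. The semigroup $\e^{tQ}$ is contractive on $\ell^\infty$, and by symmetry on $\ell^1(\nu)$. Since $|\arg(z-\tau/2)|\leq\pi/6$, Stein's theorem applies with $p=3/2$ and $p=3$. Together with (i) and Lemma~\ref{lem:identities}(ii), it gives
\[
\sum_i\nu_i|W_i(z)|^p
\leq\sum_i\nu_iW_i(\tau/2)^p
\leq Cn^2(n/r^2)^{p-1}.
\]
Let $d_i=\min(i,n-i)$, so that $\nu_i\geq nd_i/2$. H\"older's inequality yields
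\begin{align*}
\sum_{d_i\leq r}|W_i(z)|
&\leq C\Bigl(\frac{n^4}{r^4}\Bigr)^{1/3}
\Bigl(\sum_{d_i\leq r}\nu_i^{-1/2}\Bigr)^{2/3}\leq C\frac nr,\\
\sum_{d_i>r}|W_i(z)|
&\leq C\Bigl(\frac{n^{5/2}}{r}\Bigr)^{2/3}
\Bigl(\sum_{d_i>r}\nu_i^{-2}\Bigr)^{1/3}\leq C\frac nr.
\end{align*}
Adding these bounds proves (ii).

For $\tau\leq2$, Cauchy's estimate and (ii) give $\|W'\|\leq C\psi^2$. Here we use the disc centered at zero when $\tau\leq1/(8n)$, and the disc centered at $\tau$ otherwise. Hence $\|w'\|\leq2\|W'\|/\omega\leq C\omega$. For $\tau\geq2$, note that $w$ is also the normalization of $\e^\tau W$. Lemma~\ref{lem:identities}(i) then gives
\[
\|w'\|\leq\frac{2\|W'+W\|}{\omega}
\leq\e^\tau\sum_{j\geq3}18^j\lambda_j\e^{-\lambda_j\tau}
\leq C\e^{-2\tau}\leq C\omega.\qedhere
\]
\end{proof}

\section{Chebyshev systems and exact epoch counts}

By Lemma~\ref{lem:identities}(i), the spectrum is an invertible linear image of $n-1$ exponential moments of the history. We solve the exact problem for arbitrary positive exponents and then specialize to the unfolded and folded spectra.

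We repeatedly use the following consequence of Rolle's theorem. A nonzero function $\sum_rP_r(x)\e^{a_rx}$, with distinct real $a_r$ and real polynomials of degrees less than $m_r$, has at most $\sum_rm_r-1$ real zeros, counted with multiplicity.

The first lemma is a form of the classical solution of Markov's moment problem \cite{KarlinStudden,KreinNudelman}. We give a proof that keeps the step function strictly positive.

\begin{lemma}\label{lem:markov}
Let $u=(u_1,\ldots,u_d)$ be continuous and integrable on an interval $I$. Suppose that $u_1>0$ and that $a\cdot u$ has at most $d-1$ zeros for every nonzero $a\in\R^d$. Let $h\geq0$ be nonzero on a set of positive measure, with $uh$ integrable. Then there is a positive step function $g$, with at most two values and at most $d$ pieces, such that $\int_Iug=\int_Iuh$.
\end{lemma}

\begin{proof}
The set $Z=\{\int_Iuf:0\leq f\leq1\}$ is convex, and it is compact by weak-star compactness in $L^\infty(I)$. Let $K=\bigcup_{t>0}tZ$ and $b=\int_Iuh$. A nonzero vector $a$ defines a nonnegative functional on $K$ only if $a\cdot u\geq0$ on $I$. In that case $a\cdot b>0$, because $a\cdot u$ has finitely many zeros. By separation, $b$ is an interior point of $K$.

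Choose $\delta>0$ so small that $b'=b-\delta\int_Iu$ belongs to $K$ and has positive first coordinate. Let $\theta>0$ be maximal with $\theta b'\in Z$, and write $\theta b'=\int_Iuf$ with $0\leq f\leq1$. This is a boundary point of $Z$, so it maximizes some nonzero linear functional $a$ on $Z$. It follows that $f=\ind_{\{a\cdot u>0\}}$ almost everywhere. Thus $f$ agrees almost everywhere with a step function having at most $d$ pieces, and $g=\delta+f/\theta$ has the required moments.
\end{proof}

Fix $0<\alpha_1<\cdots<\alpha_d$ and put $u_j(\tau)=\e^{-\alpha_j\tau}$. Let $\Mcal\subset\R^d$ be the cone of finite moment vectors $\int_0^\infty uh$ with $h>0$. Let $\Mcal_k$ be the cone obtained from functions with at most $k$ epochs, and put $\Mcal_0=\varnothing$.

\begin{proposition}\label{prop:moments}
The following assertions hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
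\item
$\Mcal=\Mcal_d$, and $\Mcal\not\subset\overline{\Mcal_{d-1}}$.
\item
If $(d+1)/2\leq k\leq d$, then $\Mcal_k\setminus\overline{\Mcal_{k-1}}$ has nonempty interior. If $k<(d+1)/2$, then $\Mcal_k$ has Lebesgue measure zero.
\end{enumerate}
\end{proposition}

\begin{proof}
The case $d=1$ is immediate, so assume $d\geq2$. The equality in (i) is Lemma~\ref{lem:markov}. For the remaining assertion, set
\[
B=\begin{cases}
\{1,\ldots,r\},&d=2r+1,\\
\{0,1,\ldots,r\},&d=2r+2,
\end{cases}
\qquad b^*=\sum_{s\in B}u(s).
\]
Approximating point masses by positive functions shows that $b^*\in\overline{\Mcal}$.

Choose a nonzero combination $p=a\cdot u$ with double zeros at $1,\ldots,r$, and with a zero at $0$ when $d$ is even. These are $d-1$ linear conditions. By the zero count, $p$ has no other real zeros and the prescribed multiplicities are exact. The same count gives $a_1\ne0$. After a change of sign, $\e^{\alpha_1\tau}p(\tau)$ is therefore a continuous nonnegative function on the compact interval $[0,\infty]$, and it vanishes precisely on $B$.

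Suppose that step functions $h_l\geq0$ satisfy $\int uh_l\to b^*$. The measures $\e^{-\alpha_1\tau}h_l(\tau)\dd\tau$ have bounded mass on $[0,\infty]$. Any weak limit integrates $\e^{\alpha_1\tau}p$ to $a\cdot b^*=0$, so it is supported on $B$. The vectors $u(s)$, $s\in B$, are independent by the zero count. Hence the limit must be $\sum_{s\in B}\e^{-\alpha_1s}\delta_s$. Consequently, with integrals restricted to $\tau>0$,
\[
\int_{|\tau-s|\leq1/8}h_l\longrightarrow1\quad(s\in B),
\qquad
\int_{|\tau-s-1/2|\leq1/8}h_l\longrightarrow0\quad(s=0,\ldots,r).
\]
For large $l$, the function $h_l$ has average greater than $1$ on each interval of the first kind and less than $1$ on each interval of the second. There are $d$ intervals, and the two kinds alternate. Thus $h_l$ has at least $d$ epochs. This proves $b^*\notin\overline{\Mcal_{d-1}}$, and (i) follows.

For (ii), prepending an epoch of length $s$ and size $y$ acts on moment vectors by the continuous map
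\[
(T_{s,y}b)_j=y\,\frac{1-\e^{-\alpha_js}}{\alpha_j}+\e^{-\alpha_js}b_j.
\]
Thus $\Mcal_{k+1}=\bigcup_{s,y>0}T_{s,y}\Mcal_k$ for $k\geq1$. If two consecutive closures $\overline{\Mcal_k}$ agreed, all later closures would agree with them. By (i), we conclude that $\Mcal_k\not\subset\overline{\Mcal_{k-1}}$ for $k\leq d$.

A step function with sizes $y_1,\ldots,y_k$ and change points $0<s_1<\cdots<s_{k-1}$ has moments given by
\[
\alpha_jb_j=y_1+\sum_{l=1}^{k-1}(y_{l+1}-y_l)\e^{-\alpha_js_l}.
\]
This is a smooth map of $2k-1$ parameters, so its image is null when $2k-1<d$. On the dense set where adjacent sizes differ, the range of its derivative is spanned by the values at $\alpha_1,\ldots,\alpha_d$ of the functions $1$, $\e^{-\alpha s_l}$, and $\alpha\e^{-\alpha s_l}$. By the zero count, these functions interpolate arbitrary data at any $2k-1$ points. Hence the derivative is onto when $2k-1\geq d$, and $\Mcal_k$ lies in the closure of its interior. For $k\leq d$ that interior cannot be contained in $\overline{\Mcal_{k-1}}$, which proves (ii).
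\end{proof}

\begin{theorem}\label{thm:exact}
For every $n\geq2$, we have $\kappa_n=n-1$. More precisely:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item
Every history has the same spectrum as a history with at most $n-1$ epochs and at most two distinct sizes.
\item
For each integer $n/2\leq k\leq n-1$, a nonempty relatively open subset of the probability simplex lies in $\Xi_{n,k}\setminus\overline{\Xi_{n,k-1}}$.
\end{enumerate}
In particular, for each $n$, $\kappa_n(\varepsilon)=n-1$ when $\varepsilon$ is sufficiently small.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:markov} and Proposition~\ref{prop:moments} to the exponents $\lambda_2,\ldots,\lambda_n$. The invertible matrix with columns $V_j$ maps $\Mcal_k$ onto the cone over $\Xi_{n,k}$. Normalization maps open sets to relatively open sets. A probability vector lies in the closure of this cone exactly when it lies in $\overline{\Xi_{n,k}}$. This gives (i) and (ii). The last assertion follows from (ii) with $k=n-1$.
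\end{proof}

When ancestral states are unknown, one uses the folded spectrum. Its entries are $\xi_i+\xi_{n-i}$ for $i<n/2$, together with $\xi_{n/2}$ when $n$ is even.

\begin{corollary}\label{cor:folded}
The least number of epochs that reproduces every folded spectrum is $\lfloor n/2\rfloor$.
\end{corollary}

\begin{proof}
We recall why only even indices $j$ contribute, a reduction also used in \cite{BhaskarSong}. Identify $\R^{n-1}$ with polynomials in $i$ of degree at most $n-2$. By \eqref{eq:moran}, $Q$ preserves degree $r$ and multiplies the leading coefficient by $-\lambda_{r+2}$. Thus $V_j$ has degree $j-2$. Since $Q$ commutes with $i\mapsto n-i$ and has simple eigenvalues, $V_j$ has parity $(-1)^j$ under this reflection.

The folded kernels therefore lie in the span of $\e^{-\lambda_j\tau}$ with $j$ even. There are $\lfloor n/2\rfloor$ of each, and the kernels are independent because they vanish at zero to distinct orders. Proposition~\ref{prop:moments}(i) applies.
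\end{proof}

\begin{remark}
Lemma~\ref{lem:markov} and the lower bound in Proposition~\ref{prop:moments} allow nonnegative functions. The value $n-1$ is therefore unchanged if epochs of size zero are permitted, or if $\kappa_n$ is defined by equality of closures.
\end{remark}

\section{Approximation across geometric time scales}

Exact reproduction matches all $n-1$ moments at once. For approximate reproduction, we divide time into geometric intervals and match a small number of moments on each. Set
\[
\Phi_n(L)=L\log(1+n/L),\qquad L>0.
\]
This function is increasing and bounded by $n$. It satisfies $\Phi_n(aL)\leq a\Phi_n(L)$ for $a\geq1$.

\begin{proposition}\label{prop:upper}
For $0<\varepsilon\leq1/2$, we have $\kappa_n(\varepsilon)\leq C\Phi_n(\log(1/\varepsilon))$.
\end{proposition}

\begin{proof}
Put $L=\log(1/\varepsilon)$. By monotonicity we may assume $L\geq1$. If $L\geq n$, then $\Phi_n(L)\geq n\log2$ and Theorem~\ref{thm:exact} suffices. Suppose that $L<n$.

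Let $t_r=(9/8)^r/(8n)$, and let $R$ be the first index with $t_R\geq1/L$. Then $t_R\leq9/8$ and $R+2\leq C\log(1+n/L)$. Divide the time axis into the $R+2$ intervals
\[
(0,t_0),\quad[t_0,t_1),\quad\ldots,\quad[t_{R-1},t_R),\quad[t_R,\infty).
\]
Fix an integer $m\geq8L$. On each bounded interval $I$, let $P_I$ be the Taylor polynomial of $W$ of degree less than $m$ at the left endpoint. The length of $I$ is half the radius of the corresponding disc in Lemma~\ref{lem:uniform}(ii). Cauchy's estimates and Lemma~\ref{lem:uniform}(i) give
\begin{equation}\label{eq:relative}
\|W(\tau)-P_I(\tau)\|\leq C2^{-m}\omega(\tau),\qquad\tau\in I.
\end{equation}
On the unbounded interval, take $P_I=\sum_{2\leq j\leq\min(n,m+1)}V_j\e^{-\lambda_j\tau}$. For $j\geq m+2$ and $\tau\geq1/L$, we have $(\lambda_j-1)\tau\geq jm/(2L)\geq4j$. The omitted terms have norm at most
\[
\e^{-\tau}\sum_{j\geq m+2}(18\e^{-4})^j\leq2^{-m}\e^{-\tau}.
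\]
Thus \eqref{eq:relative} holds on this interval as well.

Let $h$ be any history. On each $I$, apply Lemma~\ref{lem:markov} to the monomials or exponentials appearing in $P_I$. Joining the resulting step functions gives a history $g$ with at most $(R+2)m$ epochs and with $\int_IP_I(h-g)=0$ for every $I$. Since $h$, $g$, and $W$ are nonnegative, \eqref{eq:relative} implies
\[
\|\xi(h)-\xi(g)\|
\leq C2^{-m}\int_0^\infty\omega\,(h+g)
=C2^{-m}\bigl(\|\xi(h)\|+\|\xi(g)\|\bigr).
\]
The normalizations of two nonzero vectors $a,b$ differ in norm by at most $2\|a-b\|/\max(\|a\|,\|b\|)$. Therefore $\|\widehat\xi(h)-\widehat\xi(g)\|\leq C2^{-m}$. Taking $m=\lceil C_0L\rceil$, with a sufficiently large absolute constant $C_0$, makes this at most $\varepsilon$.
\end{proof}

\section{A sampling inequality and the entropy obstruction}

We next show that Proposition~\ref{prop:upper} has the correct order. We first bound the number of balls needed to cover $\Xi_{n,k}$. We then construct more separated spectra than these balls can accommodate when $k$ is small.

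\subsection{Covering numbers and fixed accuracy}

Write $U=\int_0^\infty\omega=\sum_{i<n}2/i$, so that $U\leq4\log(1+n)$.

\begin{lemma}\label{lem:cover}
For $k\geq1$ and $0<\epsilon\leq1$, the set $\Xi_{n,k}$ can be covered by at most
\[
\Bigl[\frac{C}{\epsilon^2}\Bigl(1+\frac{\log n}{k}\Bigr)\Bigr]^k
\leq n\Bigl(\frac C{\epsilon^2}\Bigr)^k
\]
closed balls of radius $\epsilon$.
\end{lemma}

\begin{proof}
In the variable $x=\int_0^\tau\omega$, the function $w$ becomes a function $\widetilde w$ on $[0,U)$. It is $C$-Lipschitz by Lemma~\ref{lem:uniform}(iii), and so extends to $[0,U]$. Every element of $\Xi_{n,k}$ has the form
\[
\sum_{r=1}^kp_r\int_0^1\widetilde w\bigl((1-s)x_{r-1}+sx_r\bigr)\dd s,
\qquad 0=x_0\leq x_1\leq\cdots\leq x_k=U,
\]
where $p$ is a probability vector. Round $x_1,\ldots,x_{k-1}$ down to a grid of $M\leq C(\log n)/\epsilon$ points, chosen so that the sum changes by at most $\epsilon/2$. There are at most $\binom{M+k}{k}\leq(\e(1+M/k))^k$ rounded tuples. By the usual volume bound, the probability vectors have an $\epsilon/2$-net of size at most $(5/\epsilon)^k$. Multiplying these counts proves the first bound. The second uses $(1+a/k)^k\leq\e^a$.
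\end{proof}

\begin{lemma}\label{lem:fixed}
We have $\kappa_n(1/2)\geq c\log n$.
\end{lemma}

\begin{proof}
We may assume that $n$ is large. For $1/n\leq\tau\leq1$, Lemmas~\ref{lem:identities} and \ref{lem:uniform} give $\omega(\tau)\geq c/\tau$ and $W_i(\tau)\leq C/(n\tau^2)$. Also $\sum_iiW_i(\tau)\leq n$. Hence, for $0<\theta<1$, the probability vector $w(\tau)$ has mass at most $C\theta$ outside
\[
\{i:\theta n\tau\leq i<n\tau/\theta\}.
\]
Fix $\theta$ so that this mass is at most $0.01$. At the times $\theta^{2b}\in[1/n,1]$, $b=0,1,\ldots$, these index sets are disjoint. The corresponding vectors $w(\tau)$ are thus within $0.02$ of disjointly supported probability vectors.

Form $N\geq c\log n$ disjoint groups of ten such times. For a word $s\in\{1,\ldots,10\}^N$, select the time specified by $s$ in each group, and let $v_s$ be the average of $w$ at the selected times. Approximating point masses shows that $v_s\in\overline{\Xi_n}$. If two words differ in at least $0.7N$ positions, then $\|v_s-v_{s'}\|\geq1.4-0.04=1.36$. By Hoeffding's inequality, at most a fraction $\e^{-0.08N}$ of all words differ from a given word in fewer positions. Greedy selection therefore gives at least $\e^{0.08N}$ vectors $v_s$ at mutual distance at least $1.36$.

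Put $k=\kappa_n(1/2)$ and apply Lemma~\ref{lem:cover} with $\epsilon=0.1$. Each selected vector is within $0.6$ of a center, and no center serves two of them. Thus
\[
c\log n\leq k\log\Bigl(C\Bigl(1+\frac{\log n}k\Bigr)\Bigr).
\]
Since $x\log(C(1+1/x))\to0$ as $x\downarrow0$, the ratio $k/\log n$ is bounded below.
\end{proof}

\subsection{Sampling at the coalescence rates}

For smaller errors we need many independent parameters within each time scale. Fix integers $m,N\geq1$ and put
\[
\tau_b=\frac{\e^{b/m}}n\quad(0\leq b\leq N+m),
\qquad T=\tau_{N+m}.
\]
For $y=(y_0,\ldots,y_{N-1})\in\R^N$, define $x\in\R^{N+m}$ and a signed step function $g_y$ by
\begin{equation}\label{eq:filter}
X(z)=\sum_bx_bz^b
=4^{-m}\prod_{l=1}^m(z-\e^{l/m})\sum_{b=0}^{N-1}y_bz^b,
\qquad
g_y=\sum_{b=0}^{N+m-1}x_b\ind_{[\tau_b,\tau_{b+1})}.
\end{equation}
The map $y\mapsto g_y$ is linear. The product in \eqref{eq:filter} creates $m$ vanishing moments. These suppress the Laplace transform near zero, where the points $\lambda_j$ are too sparse to sample it.

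\begin{proposition}\label{prop:sampling}
There is an absolute constant $0<\gamma\leq\e^{-8}$ with the following property. If $T\leq\gamma/m$, then every $y\in[-1,1]^N$ satisfies
\[
|g_y|\leq1,\qquad\|\xi(g_y)\|\geq\e^{-36m}\|y\|_2^2.
\]
\end{proposition}

\begin{proof}
The absolute values of the coefficients of $\prod_l(z-\e^{l/m})$ sum to at most $(1+\e)^m\leq4^m$. On the unit circle, its modulus is at least $\prod_l(l/m)\geq\e^{-m}$. Hence
\begin{equation}\label{eq:filter-bounds}
\|x\|_\infty\leq1,\qquad\|x\|_2\geq(4\e)^{-m}\|y\|_2.
\end{equation}
For $1\leq l\leq m$, the integral $\int g_y(\tau)\tau^{l-1}\dd\tau$ is a multiple of $X(\e^{l/m})=0$. Thus $g_y$ annihilates polynomials of degree less than $m$. Set
\[
F(\lambda)=\int_0^\infty g_y(\tau)\e^{-\lambda\tau}\dd\tau,
\qquad I=\int_0^\infty\lambda F(\lambda)^2\dd\lambda.
\]

We first bound $I$ from below and control the variation of $F^2$. The Fourier transform of $\varphi(v)=\e^vF(\e^v)$ is
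\[
\widehat\varphi(s)=\int_0^\infty F(\lambda)\lambda^{\ii s}\dd\lambda
=\Gamma(1+\ii s)\int_0^\infty g_y(\tau)\tau^{-1-\ii s}\dd\tau.
\]
Evaluating the last integral gives
\[
|\widehat\varphi(s)|^2
=\frac{\pi s}{\sinh\pi s}\,
\frac{4\sin^2(s/(2m))}{s^2}\,
|X(\e^{-\ii s/m})|^2.
\]
The last factor has integral $2\pi m\|x\|_2^2$ over every interval of length $2\pi m$. For $|s|\leq\pi m$, the first two factors are at least $\e^{-\pi^2m}$ and $4/(\pi m)^2$. Plancherel's theorem therefore yields
\begin{equation}\label{eq:continuous-lower}
I\geq\frac4{\pi^2m}\e^{-\pi^2m}\|x\|_2^2\geq\e^{-11m}\|x\|_2^2.
\end{equation}
For all $s$, the second factor is at most $m^{-2}$, and $(1+s^2)\pi s/\sinh\pi s\leq C\e^{-2|s|}$. Since $\varphi'-\varphi=\e^{2v}F'(\e^v)$, splitting the integral at $|s|=2\pi m$ gives
\[
\int_0^\infty\lambda^3F'(\lambda)^2\dd\lambda
=\frac1{2\pi}\int_\R(1+s^2)|\widehat\varphi(s)|^2\dd s
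\leq(1+4\pi^2m^2)I+C\e^{-4\pi m}\|x\|_2^2.
\]
By \eqref{eq:continuous-lower}, this is at most $Cm^2I$. Cauchy--Schwarz now gives the weighted variation bound
\begin{equation}\label{eq:variation}
\int_0^\infty\lambda^2\bigl|(F^2)'(\lambda)\bigr|\dd\lambda\leq C_1mI
\end{equation}
with an absolute constant $C_1\geq1$. We choose $\delta=\e^{-8}$ and $\gamma=\delta/(32C_1)^2$.

We next remove the two ends of the $\lambda$-axis. Put $\lambda_-=\delta m/T$ and $\lambda_+=6mn$. For $\lambda\leq\lambda_-$, the vanishing moments and Taylor's formula give
\[
|F(\lambda)|\leq T\|x\|_2\frac{(\lambda T)^m}{m!}
\leq T(\e\delta)^m\|x\|_2.
\]
Since $g_y$ vanishes below $1/n$, we also have $|F(\lambda)|\leq\|x\|_2\e^{-\lambda/n}/\lambda$ for every $\lambda>0$. In view of \eqref{eq:continuous-lower},
\[
\int_0^{\lambda_-}\lambda F^2\leq\delta^2m^2\e^{-14m}\|x\|_2^2\leq\frac I4,
\qquad
\int_{\lambda_+}^\infty\lambda F^2\leq\frac{\e^{-12m}}{12m}\|x\|_2^2\leq\frac I4.
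\]

It remains to replace the middle integral by a sum. Our hypothesis gives $\lambda_-\geq(32C_1m)^2>\lambda_2$. Let $J$ be the set of $j\geq2$ for which $D_j=[\lambda_j,\lambda_{j+1}]$ meets $[\lambda_-,\lambda_+]$. For $j\in J$ we have $j^2\geq\lambda_{j+1}\geq\lambda_-$, and hence $j\geq32C_1m$. Moreover, $\int_{D_j}\lambda\dd\lambda=j^3/2$, and $j^3/2\leq8\lambda^2/j$ on $D_j$. Bound $F^2$ on $D_j$ by $F(\lambda_j)^2+\int_{D_j}|(F^2)'|$ and use \eqref{eq:variation} to obtain
\[
\frac I2\leq\frac12\sum_{j\in J}j^3F(\lambda_j)^2
+\frac8{32C_1m}\int_0^\infty\lambda^2|(F^2)'|
\leq\frac12\sum_{j\in J}j^3F(\lambda_j)^2+\frac I4.
\]
Thus $\sum_{j\in J}j^3F(\lambda_j)^2\geq I/2$.

Finally, $1/n<T\leq\gamma/m$ implies $m\leq\gamma n$. For $j\in J$, we obtain $j^2\leq4\lambda_j\leq24mn\leq n^2/4$. Since $\log((1+t)/(1-t))\leq3t$ on $[0,1/2]$,
\[
q_j\geq\e^{-3\lambda_j/n}\geq\e^{-18m},
\qquad\rho_j\geq\tfrac12j^3\e^{-18m}.
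\]
Corollary~\ref{cor:gramian}, together with \eqref{eq:filter-bounds} and \eqref{eq:continuous-lower}, gives
\[
\|\xi(g_y)\|\geq\tfrac18\e^{-18m}I
\geq\tfrac18\e^{-29m}(4\e)^{-2m}\|y\|_2^2
\geq\e^{-36m}\|y\|_2^2.\qedhere
\]
\end{proof}

\subsection{The sharp order}

The sampling inequality produces a large separated family of spectra. The underlying histories all have sizes between $1$ and $3$.

\begin{proposition}\label{prop:lower}
If $m$ is an integer with $26\leq m\leq\gamma^2n$, then $\kappa_n(\e^{-40m})\geq c\Phi_n(m)$.
\end{proposition}

\begin{proof}
Take $N=\lfloor m\log(\gamma n/m)\rfloor-m$, so that $T\leq\gamma/m$. The assumption on $m$ gives $\log(\gamma n/m)\geq\frac12\log(n/m)\geq8$. Hence $N\geq\frac34m\log(\gamma n/m)$, and
\begin{equation}\label{eq:dimension}
N\geq6m,\qquad
N\geq\tfrac14\Phi_n(m)\geq\tfrac14\log(1+n)\geq U/16.
\end{equation}

Let $Y\subset[0,1]^N$ be a maximal set with Euclidean separation at least $\e^{-m}\sqrt N$. Balls of this radius centered at $Y$ cover the cube, and each has volume at most $(5\e^{-m})^N$. Thus $\#Y\geq(\e^m/5)^N$. For $y\in Y$, put $h_y=2+g_y$. Then $1\leq h_y\leq3$ and $U\leq\|\xi(h_y)\|\leq3U$. With $\sigma=\e^{-39m}$, Proposition~\ref{prop:sampling} applied to $y-y'$ gives
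\[
\|\xi(h_y)-\xi(h_{y'})\|\geq\e^{-38m}N\geq\sigma U,
\qquad y\ne y'.
\]

Divide $[U,3U]$ into at most $5/\sigma$ intervals of length at most $\sigma U/2$. One of them contains $\|\xi(h_y)\|$ for at least $(\sigma/5)(\e^m/5)^N$ points $y$. For two such points, the triangle inequality gives
\[
\sigma U\leq3U\|\widehat\xi(h_y)-\widehat\xi(h_{y'})\|+\sigma U/2.
\]
Their normalized spectra are therefore at distance at least $\sigma/6$.

Put $\varepsilon=\e^{-40m}$ and $k=\kappa_n(\varepsilon)$. Each of these normalized spectra is within $2\varepsilon$ of a center in the cover of radius $\varepsilon$ from Lemma~\ref{lem:cover}. Since $4\varepsilon<\sigma/6$, no center serves two of them. Thus
\[
\frac\sigma5\Bigl(\frac{\e^m}5\Bigr)^N\leq n\bigl(C\e^{80m}\bigr)^k.
\]
Taking logarithms and using \eqref{eq:dimension}, we obtain
\[
Cmk\geq N(m-2)-40m-\log n\geq N(m-13)\geq Nm/2.
\]
Hence $k\geq cN\geq c\Phi_n(m)$.
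\end{proof}

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, for every $n\geq2$ and $0<\varepsilon\leq1/2$,
\[
cL\log\Bigl(1+\frac nL\Bigr)
\leq\kappa_n(\varepsilon)
\leq CL\log\Bigl(1+\frac nL\Bigr),
\qquad L=\log\frac1\varepsilon.
\]
\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{prop:upper}. If $\gamma^2n<26$, the lower bound follows from $\kappa_n(\varepsilon)\geq1$ and $\Phi_n(L)\leq n$. If $L<1040$, it follows from Lemma~\ref{lem:fixed}, since $\Phi_n(L)\leq C\log n$.

In the remaining case, put $m=\min(\lfloor L/40\rfloor,\lfloor\gamma^2n\rfloor)$. Then $m\geq26$ and $\varepsilon\leq\e^{-40m}$, so Proposition~\ref{prop:lower} gives $\kappa_n(\varepsilon)\geq c\Phi_n(m)$. Either $m\geq L/80$, and then $\Phi_n(m)\geq\Phi_n(L)/80$, or $m\geq\gamma^2n/2$, and then $\Phi_n(m)\geq cn\geq c\Phi_n(L)$.
\end{proof}

\section{Finitely many segregating sites}

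We end with a statistical form of Theorem~\ref{thm:main}. Suppose that $S$ independent segregating sites are observed, and that the derived allele count at each has law $\widehat\xi(h)$. Denote the law of these data by $P_h^S$.

\begin{corollary}\label{cor:testing}
Let $n\geq2$ and $S\geq2$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item
For every history $h$, there is a history $g$ with at most $C\Phi_n(\log S)$ epochs such that the total variation distance between $P_h^S$ and $P_g^S$ is at most $1/S$.
\item
If $S\geq\max(n^2,256)$, there are a history $h$ and a test that distinguishes it from all histories with fewer than $c\Phi_n(\log S)$ epochs, with both error probabilities at most $2S^{-1/8}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), apply Theorem~\ref{thm:main} with $\varepsilon=S^{-2}$ and choose $g$ with $\|\widehat\xi(h)-\widehat\xi(g)\|\leq2\varepsilon$. The total variation distance of the product laws is at most $S/2$ times this norm.

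For (ii), put $\varepsilon=S^{-1/8}$ and $k=\kappa_n(\varepsilon)$. Then $k\geq c\Phi_n(\log S)$. There is nothing to prove if $k=1$. Otherwise, choose $h$ with $\dist(\widehat\xi(h),\Xi_{n,k-1})>\varepsilon$. Decide in favor of $h$ when the empirical distribution is within $\varepsilon/2$ of $\widehat\xi(h)$. Under any history, Cauchy--Schwarz bounds the expected $\ell^1$ error of the empirical distribution by $\sqrt{n/S}\leq S^{-1/4}$. Markov's inequality bounds each error probability by $2S^{-1/4}/\varepsilon=2S^{-1/8}$.
\end{proof}

Exact reproduction of all spectra thus requires $n-1$ epochs, whereas $O(\log n\,\log S)$ epochs account for everything that $S$ independent sites can detect. The constants in our proofs have not been optimized and do not give a numerical rule for model selection. We leave open whether $\kappa_n(\varepsilon)/\log n$ converges for fixed $\varepsilon$, and how its limit would depend on $\varepsilon$.

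\end{document}
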